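\documentclass[10pt,letterpaper]{article}
\usepackage[lmargin=35mm,rmargin=35mm,tmargin=30mm,bmargin=30mm]{geometry}
\usepackage{amsmath,amsthm,charter}
\usepackage[sort&compress,numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\renewcommand{\baselinestretch}{1.15}

\begin{document}

\title{\textbf{Simultaneous Diagonal Flips:\\ A Short Proof of the Logarithmic Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bose, Czyzowicz, Gao, Morin and Wood showed that any two plane triangulations on $n$ vertices are joined by \Oh{\log n} simultaneous diagonal flips, involving \Oh{n} edges altogether. A short proof of this theorem is given. It uses at most $2+192\log_2 n$ simultaneous flips and at most $26n$ flipped edges. The proof consists of two inductions, one on quadrangulations and one on convex polygons. Apart from elementary facts about plane graphs, it relies only on Petersen's matching theorem.\\[1ex]
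\textbf{keywords:} plane triangulation, simultaneous flip, quadrangulation, Hamiltonian cycle, outerplane graph
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{triangulation} we mean a simple graph embedded in the sphere so that each face is bounded by a $3$-cycle. Vertices are unlabelled, so isomorphic embedded graphs are identified. In a triangulation other than $K_3$, the two faces at an edge form a quadrilateral that has this edge as a diagonal. To \emph{flip} the edge is to replace it by the other diagonal. If the ends of the other diagonal are already adjacent, then the edge is \emph{blocked}.

\citet{Wagner36} showed that flips connect all triangulations on $n$ vertices. He did so by leading each of them to the \emph{standard} triangulation $\Delta_n$, in which two vertices are adjacent to all the others. A linear number of flips is enough \citep{Komuro97,MNO03,CHKTW18}. In particular, \citet{MNO03} first make the triangulation Hamiltonian, and then treat the two sides of the Hamiltonian cycle in turn.

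Call two edges \emph{consecutive} if they lie on a common face. A \emph{simultaneous flip} flips, in one step, a set of edges no two of which are consecutive, subject to the resulting graph being simple. Flipping the new edges undoes it, so simultaneous flips are reversible. \citet{GHNPU03} studied this operation for polygons and point sets. For triangulations as defined here, the main theorem of \citet[Section~5]{BCGMW07} is that any two of them on $n$ vertices are joined by at most
\[
2+4\left(\frac{2}{\log(6/5)}+\frac{2}{\log(54/53)}\right)\log n\;\approx\;2+327.1\log n
\]
simultaneous flips, with \Oh{n} edges flipped in all. (Logarithms are binary throughout.) They also observed that $\Omega(\log n)$ steps can be necessary. \citet{Kaykobad20} lowered the coefficient to about $45.6$ by interlacing the work on the two sides of a Hamiltonian cycle. \citet{DP18} obtained a logarithmic bound when loops and parallel edges are allowed, in which case blocking does not arise.

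The proof in \citep{BCGMW07} has two stages. The first destroys all separating triangles by one simultaneous flip, checks by a case analysis that no new ones appear, and obtains a Hamiltonian cycle from Whitney's theorem \citep{Whitney31}. The sharper version of this stage by \citet{CHKTW18} rests on the same case analysis and on the four-colour theorem. The second stage makes the dual tree on one side of the cycle shallow, and then builds a vertex adjacent to all the others. An edge on one side may be blocked by an edge on the other, so blocking edges are flipped as well. This calls for an analysis of how the flips on the two sides interfere.

This paper keeps the two stages and gives a short argument for each. Section~\ref{sec:Basics} fixes the terminology. In Section~\ref{sec:Hamiltonian} a Hamiltonian cycle is read off from a spanning quadrangulation, without separating triangles or Whitney's theorem. Section~\ref{sec:Outerplane} contains a single lemma about a convex polygon with a non-crossing set of forbidden chords. Its point is that blocking edges never have to be flipped, because there are always enough unblocked flips. In Section~\ref{sec:Main} this lemma is applied once to each side of the cycle. The outcome is the theorem of \citet{BCGMW07} with $2+192\log n$ simultaneous flips and $26n$ flipped edges. The constant is chosen for brevity and does not match that of \citet{Kaykobad20}. The other results of \citep{BCGMW07}, on $4$-connectivity, running times and the size of a largest simultaneous flip, are neither used nor reproved.

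%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics}
\label{sec:Basics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P$ be a convex polygon with $m\geq3$ vertices. A \emph{chord} of $P$ is a segment that joins two vertices and is not a side. Two chords \emph{cross} if their four ends are distinct and alternate around $P$. A \emph{maximal outerplane graph} on $P$ consists of the sides of $P$ and $m-3$ pairwise non-crossing chords, which cut $P$ into triangles. It always has an \emph{ear}, that is, a vertex incident to none of its chords. Deleting ears one at a time shows that it is $3$-colourable. The \emph{fan} at a vertex $v$ is the maximal outerplane graph on $P$ in which $v$ is adjacent to all other vertices.

In a maximal outerplane graph, any set of pairwise non-consecutive chords can be flipped simultaneously, since their quadrilaterals are convex and have disjoint interiors. The result is again a maximal outerplane graph on $P$.

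A Hamiltonian cycle $H$ cuts a triangulation into two discs. Regarding $H$ as the boundary of a convex polygon, we view these discs as two maximal outerplane graphs on the same polygon, and call them the \emph{halves} of the triangulation. The halves have no chord in common, since the triangulation is simple.

\begin{lemma}
\label{lem:Halves}
Let $A$ and $B$ be the halves of a triangulation $G$ with respect to a Hamiltonian cycle $H$. A simultaneous flip in $A$ that creates no chord of $B$ is a simultaneous flip in $G$. It leaves $H$ and $B$ unchanged.
\end{lemma}

\begin{proof}
Only chords of $A$ are flipped. Afterwards each half is simple and the halves share no chord, so there are no parallel edges.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flipping into a Hamiltonian Triangulation}
\label{sec:Hamiltonian}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

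The aim of this section is to reach a Hamiltonian triangulation in one simultaneous flip. A \emph{quadrangulation} is a simple graph embedded in the sphere so that each face is bounded by a $4$-cycle. As all faces have even length, it is bipartite. Thus opposite corners of a face have the same colour and are not adjacent. We designate one face as the \emph{outerface} and call the others \emph{internal}.

The following lemma is known. It is a form of the two-page book embedding of quadrangulations due to \citet{FMP95}; see also \citet{FHKO10}, who use face contractions in a related induction, and the `equatorial line' of \citet{FFNO11}. We give a direct proof.

\begin{lemma}
\label{lem:Tour}
Let $Q$ be a quadrangulation with outerface $(s,a,t,b)$. The vertices other than $s$ and $t$ can be listed as $a=u_0,u_1,\dots,u_k=b$, and the internal faces as $f_1,\dots,f_k$, so that $u_{i-1}$ and $u_i$ lie on $f_i$ for each $i$, and $f_1$ is the internal face at the edge $sa$.
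\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $Q$ is a $4$-cycle, take $k=1$. Otherwise let $f=(s,a,x,y)$ be the internal face at $sa$.

At least one of the pairs $\{s,x\}$ and $\{a,y\}$ has no common neighbour off $f$. Indeed, if $p$ and $q$ were such neighbours for the two pairs, then they would have different colours. The paths $(s,p,x)$ and $(a,q,y)$ would then be disjoint and would join alternate corners of $f$ outside $f$, contrary to planarity. Fix a pair with no common neighbour off $f$, and let $z\in\{x,y\}$ be its member other than $s$ or $a$. No face other than $f$ contains both members of the pair. For they would be opposite corners of that face, so it would have the same boundary as $f$, and $Q$ would be a $4$-cycle. In particular, $z$ is not on the outerface.

Collapse $f$ by merging $z$ into the opposite corner, so that the four sides of $f$ become two edges. By the previous paragraph, the result is a quadrangulation $Q'$ with outerface $(s,a,t,b)$, whose faces correspond to the faces of $Q$ other than $f$. The edge $sa$ has been merged with the side $xa$ of $f$ if $z=x$, and with the side $sy$ if $z=y$. Let $g$ be the other face of $Q$ at that side. Then $z$ lies on $g$, and $g$ becomes the internal face of $Q'$ at $sa$.

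By induction, $Q'$ has lists $a,u_1,\dots,u_k$ and $g,f_2,\dots,f_k$. None of $u_1,\dots,u_k$ is the merged vertex, so each of them lies on the same faces in $Q$ as in $Q'$, apart possibly from $f$. Since $a$ and $z$ lie on $f$, and $z$ and $u_1$ lie on $g$, the lists
\[
a,z,u_1,\dots,u_k\qquad\text{and}\qquad f,g,f_2,\dots,f_k
\]
are as required for $Q$.
\end{proof}

The next statement is due to \citet{BCGMW07}. They too start from Petersen's theorem \citep{Petersen1891}, which says that every bridgeless $3$-regular graph has a perfect matching. Here the matching is used to produce a quadrangulation.

\begin{theorem}
\label{thm:Hamiltonian}
If $G$ is a triangulation on $n\geq4$ vertices, then a simultaneous flip of at most $n-2$ edges makes $G$ Hamiltonian.
\end{theorem}

\begin{proof}
The dual of $G$ is $3$-regular, and it is bridgeless because $G$ has no loop. So it has a perfect matching, which pairs up the $2n-4$ faces of $G$. Deleting the $n-2$ corresponding edges from $G$ leaves a quadrangulation $Q$. A \emph{completion} is an embedded graph, possibly with parallel edges, obtained by adding one diagonal to each face of $Q$. Thus $G$ is a completion, and any simple completion arises from $G$ by a simultaneous flip of at most $n-2$ edges.

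Some completion is Hamiltonian. To see this, choose an outerface $(s,a,t,b)$ of $Q$ and apply Lemma~\ref{lem:Tour}. Each pair $u_{i-1}u_i$ is a side or a diagonal of $f_i$, the pair $st$ is a diagonal of the outerface, and these faces are distinct. Hence the diagonals can be chosen so that $(s,t,u_0,\dots,u_k)$ is a cycle.

Among the Hamiltonian completions, let $G'$ agree with $G$ in as many faces of $Q$ as possible. Suppose that $G'$ has parallel edges $e$ and $e'$. Both are diagonals, since $Q$ is simple and no diagonal is parallel to an edge of $Q$. As $G$ is simple, one of them, say $e$, is not the diagonal that $G$ has in that face. Flip $e$. The new completion is still Hamiltonian, because a Hamiltonian cycle through $e$ can use $e'$ instead, and it agrees with $G$ in one more face. This contradiction shows that $G'$ is simple.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
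\section{Outerplane Graphs with Forbidden Chords}
\label{sec:Outerplane}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section one half of a triangulation is turned into a fan while the other half, represented by a set $F$ of forbidden chords, stays fixed. For $F=\emptyset$ a logarithmic bound is known \citep{GHNPU03,BCGMW07}. The idea of turning an independent set of low-degree vertices into ears and recursing is taken from \citep{BCGMW07}. What is added is that $F$ can simply be avoided. We use the familiar fact that two crossing chords cannot both belong to a plane graph, once to find the vertices and once to find the flips.

\begin{lemma}
\label{lem:Fan}
Let $v$ be a vertex of a convex polygon $P$ with $m\geq3$ vertices. Let $F$ be a set of pairwise non-crossing chords of $P$, none incident to $v$. Let $T$ be a maximal outerplane graph on $P$ with no chord in $F$. Then at most $48\log m$ simultaneous flips, of at most $6m$ chords in total, turn $T$ into the fan at $v$ without ever creating a chord in $F$.
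\end{lemma}

\begin{proof}
We use induction on $m$. If $m\leq4$ then $T$ is the fan at $v$, or one flip makes it so. Let $m\geq5$. For a vertex $x$, let $d(x)$ be the number of chords at $x$ in the current graph. The \emph{base} of $x$ is the chord of $P$ that joins the two neighbours of $x$ along $P$. Call $x$ \emph{bad} if its base is in $F$, and \emph{good} otherwise.

\medskip\noindent\emph{Choosing the vertices.}
Say there are $b$ bad vertices, and $h$ good vertices with $d(x)\geq6$. The bases of the two ends of a side of $P$ cross, so $b\leq m/2$. The base of an ear belongs to $T$, so each bad vertex has $d(x)\geq1$. Counting the ends of the $m-3$ chords of $T$ gives $b+6h\leq2m-6$. Hence
\[
b+h\;\leq\;\tfrac16(2m-6+5b)\;\leq\;\tfrac34m-1 .
\]
So at least $m/4$ vertices other than $v$ are good and have $d(x)\leq5$. Since $T$ is $3$-colourable, they include an independent set $I$ with $|I|\geq m/12$.

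\medskip\noindent\emph{Making ears.}
Let $x\in I$ have $d=d(x)\geq1$, and let $y_0,y_1,\dots,y_{d+1}$ be its neighbours in order around $P$. Flipping the chord $xy_i$ creates $y_{i-1}y_{i+1}$. If $d=1$, then $y_0y_2$ is the base of $x$, which is not in $F$. If $d\geq2$, then $y_0y_2$ and $y_1y_3$ cross, so one of them is not in $F$. In either case, some chord at $x$ can be flipped without creating a chord in $F$.

Choose one such chord for each $x\in I$ that is not an ear. No triangle contains two vertices of $I$, so the chosen chords are pairwise non-consecutive. Flip them simultaneously. No new chord has an end in $I$. Thus $I$ remains independent, and each positive $d(x)$ with $x\in I$ drops by one. After at most five such steps, every vertex of $I$ is an ear.

\medskip\noindent\emph{Making the fan.}
Set aside the triangles at these ears. What remains is a maximal outerplane graph on a convex polygon $P'$ that has $m-|I|$ vertices, including $v$. Here $m-|I|\geq m/2>2$, as $I$ is independent. Apply the induction hypothesis, with those members of $F$ that are chords of $P'$, to turn this graph into the fan at $v$ on $P'$.

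Now let $x\in I$ be a vertex not adjacent to $v$. Its base $yz$ is a side of $P'$ that avoids $v$, so it lies between the triangles $(x,y,z)$ and $(v,y,z)$. Flipping it creates $vx$, which is not in $F$. Different vertices $x$ use different triangles, so all these bases can be flipped in one step. This gives the fan at $v$ on $P$.

\medskip
Outside the recursion we used at most six simultaneous flips, each of at most $|I|$ chords. Since $(12/11)^8>2$, the number of simultaneous flips is at most
\[
6+48\log\left(\tfrac{11}{12}m\right)\;\leq\;48\log m .
\]
The number of flipped chords is at most $6|I|+6(m-|I|)=6m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simultaneous Flips Between Two Triangulations}
\label{sec:Main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the main theorem.

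\begin{theorem}
\label{thm:Main}
Any two triangulations $G_1$ and $G_2$ on $n$ vertices are joined by a sequence of at most $2+192\log n$ simultaneous flips, in which at most $26n$ edges are flipped altogether.
\end{theorem}

For $n=3$ there is only one triangulation. For $n\geq4$ we follow \citet{Wagner36} and go from $G_1$ to $\Delta_n$, and then backwards along a sequence from $G_2$ to $\Delta_n$. So the theorem is a consequence of the next lemma.

\begin{lemma}
\label{lem:Standard}
A triangulation $G$ on $n\geq4$ vertices can be turned into $\Delta_n$ by at most $1+96\log n$ simultaneous flips, of at most $13n$ edges in total.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Hamiltonian}, one simultaneous flip of at most $n-2$ edges yields a triangulation with a Hamiltonian cycle $H$. Orient $H$, and let $A$ and $B$ be the halves on its left and right. Let $v$ be an ear of $B$, and let $u$ be the successor of $v$ on $H$.

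No chord of $B$ is incident to $v$. So Lemma~\ref{lem:Fan}, with the chords of $B$ forbidden, turns $A$ into the fan at $v$. No chord of this fan is incident to $u$. So Lemma~\ref{lem:Fan}, with the chords of this fan forbidden, turns $B$ into the fan at $u$. By Lemma~\ref{lem:Halves}, every step is a simultaneous flip of the whole triangulation.

The final triangulation is an oriented $n$-cycle with the fan at one vertex on its left and the fan at the next vertex on its right. It does not depend on $G$, and it is $\Delta_n$. We have used at most $1+2\cdot48\log n$ simultaneous flips, and at most $(n-2)+2\cdot6n<13n$ edges have been flipped.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
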